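# A short proof of the Lipschitz threshold for partially hyperbolic diffeomorphisms in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leguil, Xu and Zhang proved that if $E^s\oplus E^u$ is Lipschitz for a smooth volume-preserving partially hyperbolic diffeomorphism of a closed 3-manifold, then it is smooth and either integrable or contact. They also classified the contact case. We give a simpler proof of the whole theorem. Smoothness comes from differentiating the invariance equation once, the dichotomy from Stokes' theorem, and the classification from one closed Reeb orbit and one homoclinic point. The non-integrable case needs only classical invariant manifold theory and Journé's lemma.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. A diffeomorphism $f$ is *partially hyperbolic* if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into lines such that, for some $n\ge1$ and at every point,
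$$\|Df^n|E^s\|<\min(1,\|Df^n|E^c\|),\qquad \max(1,\|Df^n|E^c\|)<\|Df^n|E^u\|.$$
It is *dynamically coherent* if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$. It is *accessible* if any two points are joined by finitely many stable and unstable arcs. We write $E=E^s\oplus E^u$.

**Theorem** ([LXZ, main theorem]). *Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism of $M$ preserving a smooth volume. Suppose that $E$ is Lipschitz. Then:*

1. *$f$ is dynamically coherent.*
2. *$E$ is $C^\infty$, and $E^s,E^u$ are $C^{1+\theta}$ for some $\theta>0$.*
3. *The center cocycle is cohomologous to a constant: $\|Df|E^c\|\equiv\lambda$ for some continuous norm on $E^c$. Moreover, $\lambda\ne1$ if and only if $f$ is Anosov and $E$ is integrable.*
4. *If $E$ is not integrable, then $f$ is accessible, $E^c$ is $C^\infty$, and $E=\ker\beta$ for a $C^\infty$ contact form with $f^*\beta=\pm\beta$. Up to a finite cover and an iterate, $f$ is then $C^\infty$-conjugate to one of the following:*
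   - *an isometric extension of an area-preserving Anosov diffeomorphism of $\mathbb T^2$, with total space a Heisenberg nilmanifold;*
   - *the time-one map of a contact Anosov flow.*

The sign in (4) is $+$ when $f$ preserves the orientation of $E^c$, which is the standing convention in [LXZ, §3]. Without that convention the sign is needed, as a Heisenberg automorphism acting by $-1$ on the center shows.

### Earlier work and what is new

For volume-preserving Anosov flows in dimension three, the regularity statement is due to Foulon and Hasselblatt [FH], following Hurder and Katok [HK]. For diffeomorphisms, the only proof I know is that of [LXZ]. The contribution here is a new proof, which differs as follows.

| Step | In [LXZ] | Here |
|---|---|---|
| Smoothness along strong leaves | Adapted charts, templates, the Foulon–Hasselblatt cocycle, Wilkinson's theorem [W] | One identity and the Hopf argument (§3) |
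| Integrable or contact | Classification of accessibility classes, a Livšic inequality, the Ledrappier–Young formula | A local argument with Stokes' theorem (§4) |
| Smooth contact form | Wilkinson's regularity theorem | Immediate from its formula (§5) |
| Classification in the contact case | Quoted from [BZ] and [AVW] | Proved directly (§5) |
| Smoothness in the Anosov case | Quoted from Kalinin and Sadovskaya | Proved directly (§6) |

No result of [LXZ] is used. I keep two of its ideas: comparing $\alpha\wedge d\alpha$ with the volume, where $\ker\alpha=E$, and applying Journé's lemma along the three foliations. Lemma 2 is the Hopf argument in a form familiar from [Li, Co]. Section 5 uses the linearizing parameter of [KL], and spreads fixed points by accessibility as in work on centralizers [DWX].

### Results quoted

**(F1) Invariant manifolds and sections** [HPS, PSW]. Stable and unstable leaves are uniformly $C^\infty$. Suppose a smooth bundle map over $f$ contracts the fibre over $x$ by $k_x$, with $\sup k_x<1$ and $\sup k_x\|(Df_x)^{-1}\|^r<1$. Then its invariant section is $C^r$. The same holds leafwise, with uniform bounds, over an invariant foliation with uniformly smooth leaves.

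**(F2) Neutral center.** The center is *neutral* if $\sup_{n\in\mathbb Z}\|Df^n|E^c\|<\infty$. In that case $f$ is dynamically coherent [HHU, Theorem 7.5 and Corollary 7.6]. All bunching inequalities then hold, so the leaves of $W^{cs},W^{cu},W^c$ are uniformly $C^\infty$, and $E^s,E^u$ are uniformly $C^\infty$ along $W^c$ [HPS, PSW].

**(F3) Journé's lemma** [J]. Take two complementary transverse continuous foliations with uniformly $C^\infty$ leaves. A function that is uniformly $C^\infty$ along both is $C^\infty$, with uniform local bounds.

The integrable case also uses the following facts, as does [LXZ]. I do not simplify them, and none of them asserts that $E$ is smooth.

**(F4) Frobenius** [Si]. A Lipschitz plane field $\ker\alpha$ with $\alpha\wedge d\alpha=0$ almost everywhere is uniquely integrable.

**(F5) Topological models** [FP, Corollary 1.1], [Ha, Theorem 3.4]. Suppose $f$ preserves volume and $E$ is integrable. Up to finite covers and iterates, $f$ is topologically conjugate either to a map $(v,t)\mapsto(Av,t+\omega)$ of a $\mathbb T^2$-bundle over the circle, or to a hyperbolic automorphism of $\mathbb T^3$. In the second case $f$ is Anosov and all its periodic points have the same center exponent [GS, Theorem 1.1].

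**(F6)** An Anosov diffeomorphism in dimension two or three is topologically conjugate to a hyperbolic toral automorphism [Fr, N]. A partially hyperbolic Anosov diffeomorphism of $\mathbb T^3$ is dynamically coherent [P].

## 2. Setting and the Hopf argument

Until §7 we work on the regular finite cover that orients $E^s,E^c,E^u$. We replace $f$ by an iterate of a lift that preserves these orientations. Fix a smooth Riemannian metric whose volume form $m$ is invariant.

Let $S,U$ be the positive unit vector fields in $E^s,E^u$, and write $Df\,S=\lambda^s\,S\circ f$ and $Df\,U=\lambda^u\,U\circ f$. After a further iteration, $\lambda^s\le\kappa$ and $\lambda^u\ge1/\kappa$ for a constant $\kappa<1$.

Let $N$ be a unit normal field to $E$ and let $\alpha=\langle N,\cdot\rangle$. Let $X$ be the continuous field in $E^c$ with $\alpha(X)=1$. Then
$$f^*\alpha=\rho\,\alpha,\qquad Df\,X=\rho\,X\circ f,$$
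where $\alpha$ and $\rho=|f^*\alpha|$ are Lipschitz. We write $\lambda^s_n,\lambda^u_n,\rho_n$ for the corresponding factors of $f^n$.

**Lemma 1.** *$E^s$ and $E^u$ are Lipschitz. If $E$ is $C^\infty$, they are $C^{1+\theta}$ for some $\theta>0$.*

*Proof.* By symmetry it suffices to treat $E^u$. Describe a line in $E$ by its angle in a Lipschitz orthonormal frame. Then $Df^n_x$ acts by a map $G_x$ that is Lipschitz in $x$ and smooth in the angle. At $E^u_x$ we have $|G_x'|\le C\lambda^s_n/\lambda^u_n$, while $\|(Df^n_x)^{-1}\|\le C/\lambda^s_n$. So for a large fixed $n$, on a small uniform neighbourhood of $E^u$,
$$|G_x'|\le\tfrac12,\qquad |G_x'|\,\|(Df^n_x)^{-1}\|\le\tfrac12 .$$
By the chain rule, $Df^n$ sends an $L$-Lipschitz line field in this neighbourhood to an $(L/2+C')$-Lipschitz one. The iterates of such a field are thus uniformly Lipschitz, and they converge to $E^u$. If $E$ is smooth, use a smooth frame and apply (F1) with $r$ slightly larger than $1$. ∎

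**Charts.** Let $S_t,U_t$ be the flows of $S,U$. By Gronwall's inequality they are bi-Lipschitz, and in smooth charts $S_t-\mathrm{id}$ and $U_t-\mathrm{id}$ have Lipschitz constant $O(|t|)$. Let $\gamma$ be a smooth curve with $\gamma(0)=p$ and $\gamma'(0)=X(p)$. On a small cube, the map
$$(s,u,z)\longmapsto U_uS_s\gamma(z)\tag{1}$$
differs from the affine map with derivative $(S,U,X)(p)$ by a map with arbitrarily small Lipschitz constant. So (1) is a bi-Lipschitz chart in which $U=\partial_u$. Exchanging the two flows gives flow boxes for $S$.

**Weak derivatives.** We take weak derivatives along $S$ and $U$ in these flow boxes. Mollifying in a flow box shows that they agree with the distributional derivatives in smooth charts.

Let $\mathcal S^k$ be the space of functions $w$ with $w,Sw,\dots,S^kw\in L^\infty(M)$. A tensor is in $\mathcal S^k$ if its components in smooth frames are. We use three elementary facts.

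- Lipschitz functions lie in $\mathcal S^1$. By (F1), $S$, $\nabla_SS$ and $\lambda^s$ lie in every $\mathcal S^k$, where $\nabla$ is the Levi-Civita connection.
- $\mathcal S^k$ is closed under products, smooth functions of its elements, and composition with $f$.
- A continuous function lying in every $\mathcal S^k$ is uniformly $C^\infty$ along stable leaves. This holds on almost every leaf by Fubini, and then on every leaf by Arzelà–Ascoli.

**Lemma 2.** *Let $w:M\to\mathbb R$ be measurable, with $w\circ f-w=\varphi\in\mathcal S^k$ and $k\ge1$. Then $\psi=-\sum_{j\ge0}S(\varphi\circ f^j)$ lies in $\mathcal S^{k-1}$, and for each $t$,*
$$w\circ S_t-w=\int_0^t\psi\circ S_r\,dr\quad\text{a.e.}$$
*In particular, $w\in\mathcal S^k$ if $w$ is bounded. The analogous statement holds along $U$, using $f^{-1}$.*

*Proof.* In arc length on stable leaves, the derivatives of $f^j$ of orders $1,\dots,k$ are $O(\kappa^j)$. This follows by induction on the order from $\lambda^s_j=\exp\sum_{i<j}\log\lambda^s\circ f^i$. So the series converges in $\mathcal S^{k-1}$.

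Next, $w\circ f^n\circ S_t-w\circ f^n\to0$ in measure. This is clear for continuous $w$. In general, Lusin's theorem gives a continuous function equal to $w$ outside a set $B$ of small measure. The resulting exceptional set is small uniformly in $n$, since
$$m(f^{-n}B\cup S_{-t}f^{-n}B)\le C_t\,m(B).$$
Now substitute $w=w\circ f^n-\sum_{j<n}\varphi\circ f^j$ into $w\circ S_t-w$ and let $n\to\infty$. ∎

## 3. A neutral center gives smoothness

**Proposition 3.** *If the center is neutral, then $E$ is $C^\infty$.*

*Proof.* Put $g=1/\sup_{n\in\mathbb Z}\rho_n$. Then $\log g$ is bounded and measurable, and $g\circ f=\rho g$.

Complete $S,N$ to a positive orthonormal frame $(S,V,N)$. Since $|\alpha|=1$ and $\alpha(S)=0$, the components of $\nabla_S\alpha$ are
$$(\nabla_S\alpha)(N)=0,\qquad (\nabla_S\alpha)(S)=-\alpha(\nabla_SS)=:c,\qquad (\nabla_S\alpha)(V)=:\tau .$$
The function $\tau$ exists almost everywhere and is bounded because $\alpha$ is Lipschitz.

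Write $Df\,V=a\,V\circ f+b\,S\circ f$. In our frame $Df$ is triangular, so preservation of volume reads $\lambda^sa\rho=1$. Differentiate $f^*\alpha=\rho\alpha$ along $S$ and evaluate on $V$. Since $\alpha(V)=0$, we get
$$\rho\,\tau=\lambda^sa\;\tau\circ f+\lambda^sb\;c\circ f+\alpha\big((\nabla_SDf)V\big).$$
Dividing by $\rho g^2$ gives the cohomological equation
$$\frac{\tau}{g^2}-\frac{\tau}{g^2}\circ f=\frac{\lambda^sb\;c\circ f+\alpha\big((\nabla_SDf)V\big)}{\rho\,g^2}.\tag{2}$$
The tensor $\nabla Df$ is smooth, and the right side of (2) contains no derivative of $\alpha$.

Suppose $\alpha\in\mathcal S^k$, as is true for $k=1$. Then $N,V,\rho,b,c\in\mathcal S^k$. Lemma 2, applied to $\log g$, gives $g^{\pm1}\in\mathcal S^k$. So the right side of (2) lies in $\mathcal S^k$, and Lemma 2 gives $\tau\in\mathcal S^k$. Hence $\nabla_S\alpha\in\mathcal S^k$, that is, $\alpha\in\mathcal S^{k+1}$.

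By induction, $\alpha$ is uniformly $C^\infty$ along $W^s$. The same holds along $W^u$ by symmetry, and along $W^c$ by (F2). Apply (F3) first to $W^s,W^c$ inside the leaves of $W^{cs}$, and then to $W^{cs},W^u$. ∎

## 4. The dichotomy

Define $h\in L^\infty(M)$ by $\alpha\wedge d\alpha=h\,m$. Pulling back by $f$ gives
$$h\circ f=\rho^2h.\tag{3}$$

**Lemma 4.** *The function $h$ has a continuous representative. For $|t|\le1$ it satisfies*
$$|h\circ S_t-h|\le C|t|\,|h|,\qquad |h\circ U_t-h|\le C|t|\,|h|.\tag{4}$$

*Proof.* Let $\Omega$ be either of the $f$-invariant sets $\{h>0\}$ and $\{h<0\}$. Lemma 2 with $w=1_\Omega$ shows that $\Omega$ is invariant under both flows, up to null sets. We may therefore apply Lemma 2 again, with $\varphi=2\cdot1_\Omega\log\rho$ and with $w$ equal to $\log|h|$ on $\Omega$ and to $0$ elsewhere. This proves (4) almost everywhere, for each $t$.

It remains to prove continuity. The function $K=d\alpha(S,U)$ is $h$ times the nowhere zero Lipschitz function $m(N,S,U)$. Consider the squares
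$$\Psi_x(s,u)=U_uS_sx,\qquad (s,u)\in Q=[0,\varepsilon]^2.$$
For almost every $(x,s,u)$, with uniform error terms,
$$\partial_u\Psi_x=U,\qquad \partial_s\Psi_x=S+O(\varepsilon),\qquad K(\Psi_x(s,u))=K(x)+O(\varepsilon).$$
Stokes' theorem therefore gives, for almost every $x$,
$$I_\varepsilon(x):=\int_{\partial Q}\Psi_x^*\alpha=\int_Q\Psi_x^*d\alpha=\varepsilon^2\big(K(x)+O(\varepsilon)\big).$$
To justify it, take smooth forms $\alpha_j\to\alpha$ uniformly, with $d\alpha_j\to d\alpha$ boundedly outside a null set. By Fubini, for almost every $x$ the preimage of that set under $\Psi_x$ is null. So Stokes' formula for $\alpha_j$ passes to the limit.

Each $I_\varepsilon$ is continuous, because the boundary curves are uniformly Lipschitz and depend continuously on $x$. Thus $K$ is an $L^\infty$-limit of continuous functions, and has a continuous representative. ∎

We use this representative from now on, so (3) and (4) hold everywhere.

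**Lemma 5.** *Let $O$ be an open invariant set, and let $g:O\to(0,\infty)$ be continuous, with $Sg$ and $Ug$ locally bounded. Suppose $\beta=\alpha/g$ satisfies $f^*\beta=\lambda\beta$ for a constant $\lambda>0$. Then, in the sense of distributions on $O$,*
$$d\beta=(h/g)\,\iota_Xm .$$

*Proof.* First derivatives of bounded functions can be multiplied by Lipschitz functions, and the Leibniz rule holds. So $d\beta=d(1/g)\wedge\alpha+d\alpha/g$. Expand $d(1/g)$ in the Lipschitz coframe dual to $(S,U,N)$. Its third member is $\alpha$, so the derivative along $N$ drops out. Hence $d\beta$ is a locally bounded form, and
$$\alpha\wedge d\beta=(h/g)\,m.\tag{5}$$

The map $f$ multiplies both $d\beta$ (by pullback) and $gX$ (by pushforward) by $\lambda$. So $q=d\beta(gX,S)$ satisfies $q=\lambda^s\,q\circ f$. Then $|q\circ f^n|\ge\kappa^{-n}|q|$, and Poincaré recurrence forces $q=0$ almost everywhere. Likewise $d\beta(gX,U)=0$. Thus $\iota_Xd\beta=0$, and contracting (5) with $X$ finishes the proof. ∎

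**Proposition 6.** *Either $h\equiv0$, or $h$ vanishes nowhere.*

*Proof.* Let $g=\sqrt{|h|}$ and $O=\{g>0\}$. By (3) and (4), Lemma 5 applies with $\lambda=1$. It gives $d\beta=\pm\iota_{gX}m$ on $O$, with a locally constant sign. Since $d\beta$ is closed, $gX$ is divergence free:
$$\int g\,X\psi\;dm=0\quad\text{for every Lipschitz }\psi\text{ with compact support in }O.\tag{6}$$
We will contradict this with a cone that has no flux through its base and positive flux through its sides.

Suppose $p\in\partial O$. Take the chart (1) at $p$, on a cube $(-\delta,\delta)^3$ so small that its coordinate functions satisfy
$$|Xs|,\ |Xu|,\ |Xz-1|\le\tfrac14\quad\text{a.e.}$$
By (4), membership in $O$ depends only on $z$. Choose a level $z=b$ in $O$ with $|b|<\delta/2$. Reversing both $z$ and $X$ if necessary, assume $b>0$. Let $a\in[0,b)$ be the highest level below $b$ that is not in $O$. Then $g=0$ on $\{z=a\}$ and $g>0$ on $\{a<z\le b\}$.

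Put $w=\max(0,\,b-z-|s|-|u|)$, so that $Xw\le-\frac14$ almost everywhere on $\{w>0\}$. Let $\chi_\varepsilon$ be $0$ for $z\le a+\varepsilon$, be $1$ for $z\ge a+2\varepsilon$, and be affine in $z$ in between. Applying (6) to $\chi_\varepsilon w$ gives
$$\frac14\int_{\{w>0\}}g\,\chi_\varepsilon\,dm\;\le\;\int g\,w\,X\chi_\varepsilon\,dm\;\le\;C\sup_{\{w>0,\ a\le z\le a+2\varepsilon\}}g .$$
As $\varepsilon\to0$, the right side tends to zero and the left side has a positive limit. So $\partial O$ is empty, and the result follows because $M$ is connected. ∎

## 5. The contact case

Assume that $h$ vanishes nowhere. By (3), $\rho_n^2=h\circ f^n/h$, so the center is neutral. By Proposition 3, $\alpha$ is smooth, and hence so is $h$. Therefore
$$\beta=\alpha/\sqrt{|h|}$$
is a smooth invariant contact form, and $|\beta|$ is an invariant norm on $E^c$. By Lemma 5, the Reeb field of $\beta$ is $R=\sqrt{|h|}\,X$. So $E^c$ is smooth.

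**Accessibility.** The fields $S,U$ are $C^1$ by Lemma 1, and $\alpha([S,U])=-d\alpha(S,U)\ne0$. Commutators of their time-$t$ maps move a point $p$ by $\pm t^2[S,U](p)+o(t^2)$. In the chart (1), these commutators therefore reach every small value of $z$. Points with the same $z$ are joined by stable and unstable arcs. So every accessibility class is open, and $f$ is accessible.

**Classification.** The Reeb flow $R_t$ commutes with $f$, so $\mathbb Z\times\mathbb R$ acts on $M$ by $(n,t)\mapsto f^nR_t$. We show that this action has a nontrivial kernel.

Each element $a$ commutes with $f$, so it preserves $E^s$ and $E^u$. It also preserves their orientations and the form $d\beta$. At a fixed point it therefore acts on $E^s$ by some $\mu>0$, its *multiplier*, and on $E^u$ by $\mu^{-1}$.

*Step 1: an element with a fixed point of multiplier $1$ is the identity.* For $y=S_tx$ define, using signed lengths,
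$$\ell_x(y)=\lim_{n\to\infty}\frac{\operatorname{length}f^n[x,y]}{\lambda^s_n(x)}=\int_0^t\prod_{j\ge0}\frac{\lambda^s(f^jS_rx)}{\lambda^s(f^jx)}\,dr .$$
This is a continuous, strictly increasing coordinate on $W^s(x)$.

Suppose $a$ fixes $x$ with multiplier $\mu$. Then it fixes every $f^nx$ with the same multiplier, so it multiplies the length of the short arc $f^n[x,y]$ by $\mu+o(1)$. Hence
$$\ell_x(ay)=\mu\,\ell_x(y).\tag{7}$$
The same holds on $W^u(x)$ with $\mu^{-1}$. If $\mu=1$, then $a$ fixes both leaves pointwise, and so has multiplier $1$ at each of their points. By accessibility, $a=\mathrm{id}$.

*Step 2: a lattice $\Gamma\subset\mathbb Z\times\mathbb R$ fixes a closed Reeb orbit pointwise.* Let $x$ be $f$-recurrent. The map $(s,u,t)\mapsto R_tU_uS_sx$ is a $C^1$ chart on a cube $[-\delta,\delta]^3$. For arbitrarily large $n$, the short arc $f^n(S_{[-\delta,\delta]}x)$ lies in this chart. Write
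$$f^nS_sx=R_tU_uS_{s'}x .$$
The continuous self-map $s\mapsto s'$ of $[-\delta,\delta]$ has a fixed point $s$. With the corresponding $t$, the map $F=R_{-t}f^n$ preserves the leaf $W^u(S_sx)$.

Since $|t|\le\delta$ and $n$ is large, $F$ uniformly contracts $E^s$ and expands $E^u$. By the contraction principle it has a fixed point $p$ on that leaf. The fixed set of $F$ is compact and flow invariant. Near each of its points it is a single flow segment, because $DF-I$ has rank two there. So the Reeb orbit $P$ of $p$ is closed, of some period $T$. Let $\Gamma\cong\mathbb Z^2$ be generated by $(n,-t)$ and $(0,T)$.

*Step 3: $P$ has a homoclinic point.* The set $L=\bigcup_{y\in P}W^u(y)$ is invariant under $f^n$ and under the flows of $R$ and $U$. Every point near $p$ lies on the stable leaf of a point of $L$. If it is also $f^n$-recurrent, it lies in $\overline L$. By Poincaré recurrence, $L$ is therefore dense near $p$.

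In particular, $L$ contains a point $R_tU_uS_sp$ with $s\neq0$, and so it contains $q=S_sp$. Thus $q\in W^s(p)\cap W^u(p')$ for some $p'\in P$, and $q\ne p$.

*Step 4: the action has a nontrivial kernel.* The multiplier of an element of $\Gamma$ is constant along $P$, and defines a homomorphism $\mu:\Gamma\to\mathbb R_{>0}$. Suppose it is injective. Then its image is not discrete, so there are $a_j\in\Gamma$ with $1\ne\mu(a_j)\to1$. Applying (7) on $W^s(p)$ and on $W^u(p')$ gives
$$a_jq=S_{s_j}q=U_{u_j}q,\qquad 0\ne s_j\to0,\quad u_j\to0 .$$
This is impossible, since $S(q)$ and $U(q)$ are independent. So $\mu$ has a nontrivial kernel. By Step 1, $f^k=R_{t_0}$ for some $(k,t_0)\ne(0,0)$, and we may take $k\ge0$.

*Step 5: the two models.* If $k>0$, then $t_0\ne0$, and $f^k$ is the time-one map of the Reeb flow of $\beta/t_0$. This flow is Anosov, because its time-one map contracts $E^s$ and expands $E^u$.

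If $k=0$, the Reeb flow defines an effective circle action with finite stabilizers. An element of a finite stabilizer has multiplier $1$, so the action is free by Step 1. Hence $M$ is a smooth principal circle bundle over a closed surface $\Sigma$, with connection form $\beta$. Its curvature $d\beta$ descends to an area form on $\Sigma$, so its Euler number is nonzero.

The bundles $E^s,E^u$ descend to line fields, so $\Sigma=\mathbb T^2$, and $M$ is a Heisenberg nilmanifold with its central circle action. The map $f$ commutes with this action and induces an area-preserving Anosov diffeomorphism of $\Sigma$. It is thus an isometric extension, as required.

## 6. The integrable case

Assume $h\equiv0$. By (F4), $E$ is tangent to a foliation, whose plaques in the charts (1) are the levels of $z$. Pass to the cover and iterate given by (F5).

**The torus bundle model.** The conjugacy gives a topological fibration $\pi:M\to\mathbb R/\mathbb Z$ with $\pi\circ f=\pi+\omega$. Rotations are isometries, so $\pi$ is constant on stable and unstable leaves. Each fibre is thus a union of leaves tangent to $E$. By invariance of domain and connectedness, it is a single leaf.

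Reparametrize the circle so that $\pi_*m$ is a multiple of Lebesgue measure. The induced circle map preserves orientation and this measure, so it is still a rotation.

Cover a leaf by finitely many small charts (1). On nearby leaves, the coordinates $z$ of these charts are bi-Lipschitz functions of one another. So the volume between two such leaves is comparable to the difference of their $z$-coordinates. By compactness, $\pi$ is Lipschitz and $d\pi=v\alpha$, with $C^{-1}\le|v|\le C$ almost everywhere.

From $f^*d\pi=d\pi$ we get $\rho_n=v/(v\circ f^n)\le C^2$ almost everywhere, hence $\rho_n\le C^2$ everywhere. The center is therefore neutral, and $E$ is smooth by Proposition 3. The foliation is now a smooth fibration, so the volume parameter $\pi$ is a smooth submersion. Thus $|d\pi|$ is a continuous invariant norm on $E^c$.

**The hyperbolic model.** By (F5) and Livšic's theorem [Li], $\rho=\lambda\,(g\circ f)/g$ for a continuous $g>0$ and a constant $\lambda\ne1$. So $\beta=\alpha/g$ satisfies $f^*\beta=\lambda\beta$. Replacing $f$ by its inverse if necessary, assume $\lambda>1$.

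By Lemma 2, $Sg$ and $Ug$ are bounded. By Lemma 5, $d\beta=0$. So locally $\beta=d\zeta$ for a $C^1$ function $\zeta$, which is constant along local stable leaves.

The Anosov map $f$ has a two-dimensional unstable foliation $W^{cu}$. Since $f$ expands its leaves, (F1) shows that $E^u$ is uniformly $C^\infty$ along them. Let $\nu$ be the unit covector on $E^c\oplus E^u$ that kills $E^u$ and is positive on $X$. On these leaves write
$$\beta=e^w\nu,\qquad f^*\nu=e^\varphi\nu .$$
Then $\nu$ and $\varphi$ are uniformly smooth along the leaves, $w$ is continuous, and $w\circ f-w=\log\lambda-\varphi$. Hence, for $y\in W^{cu}(x)$,
$$w(y)-w(x)=\sum_{n\ge1}\big(\varphi(f^{-n}x)-\varphi(f^{-n}y)\big).$$
Since $f^{-1}$ contracts the leaves, this series converges with all leafwise derivatives. So $\zeta$ is uniformly $C^\infty$ along $W^{cu}$. By (F3), $\zeta$ is smooth, and so is $E=\ker d\zeta$.

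## 7. Return to the original map

We now let $f$ and $M$ denote the original objects. Regularity of the bundles, integrability and accessibility all descend from finite covers and iterates. Together with Lemma 1, this proves assertion (2).

**The center cocycle.** In every case we found a continuous norm on the lifted center bundle that a lift of some $f^n$ multiplies by a constant $\lambda^n$. Its geometric mean over the fibres of the cover is a norm $|\cdot|$ on $E^c$ with the same property. Then $Df$ multiplies the norm
$$\|v\|=\prod_{j=0}^{n-1}|Df^jv|^{1/n}$$
by $\lambda$.

If $\lambda\ne1$, then $f$ is Anosov, and $E$ is integrable because the contact case gave $\lambda=1$. Conversely, an Anosov map has no nonzero tangent vector with bounded orbit, so it has $\lambda\ne1$. This proves assertion (3). Assertion (1) follows from (F2) when $\lambda=1$, and from (F6) when $\lambda\neq1$.

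**The contact form.** For assertion (4), it remains to show that the form $\beta$ of §5 descends to $M$. It is determined up to sign by $\ker\beta=E$ and $\beta\wedge d\beta=\pm m$. So deck transformations and lifts of $f$ preserve it up to sign.

Suppose a deck transformation $\sigma$ reverses $\beta$. Then $\sigma R_t\sigma^{-1}=R_{-t}$. The deck group is finite and normalized by the lifted map, so $\sigma$ commutes with a positive power of that map.

- In the flow case, $\sigma$ then commutes with some $R_t$ with $t\ne0$. This gives $R_{2t}=\mathrm{id}$, which is impossible for an Anosov flow.
- In the bundle case, $\sigma$ induces an orientation-reversing map of $\mathbb T^2$ of finite order. Its action on $H_1$ has eigenvalues $1$ and $-1$, with rational eigenlines. A commuting hyperbolic matrix in $GL_2(\mathbb Z)$ would preserve these lines, which is impossible.

So $\beta$ descends to $M$, and $f^*\beta=\pm\beta$. The theorem is proved. ∎
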